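\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{\bf Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newtheorem{rk}{\textbf{Remark}}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Schatten class Toeplitz operators for arbitrary weights]{Schatten class Toeplitz operators acting on Bergman spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We characterize the positive Toeplitz operators in the Schatten ideal $S_p$, $0<p<\infty$, on every weighted Bergman space of a planar domain. No symmetry, smoothness, doubling or curvature condition is imposed on the weight, and the constants depend only on $p$. The main tool is a sharp inequality satisfied by all weighted Bergman kernels in the plane. It also gives two-sided estimates for eigenvalues and a description of the Schatten class commutators of the Bergman projection.
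\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain in $\C$, write $H(\Omega)$ for the analytic functions on $\Omega$, and put $dA=dx\,dy/\pi$. For a locally integrable function $\omega\ge0$ on $\Omega$, set
\[
d\nu=\omega\,dA,\qquad A^2_\omega=H(\Omega)\cap L^2(\nu).
\]
We call $\omega$ a \emph{weight} if, for every compact set $L\subset\Omega$,
\begin{equation}\label{weight}
\sup_L|f|\le C_L\|f\|_{L^2(\nu)},\qquad f\in A^2_\omega .
\end{equation}
This is the usual condition that makes $A^2_\omega$ a Hilbert space with a reproducing kernel $K(z,w)$. It holds, for instance, if $1/\omega$ is locally integrable, and it is our only assumption on $\omega$. The orthogonal projection of $L^2(\nu)$ onto $A^2_\omega$ is denoted by $P$.

Let $\mu$ be a locally finite positive Borel measure on $\Omega$. The Toeplitz operator $T_\mu$ is defined by
\[
\langle T_\mu f,g\rangle=\int_\Omega f\,\overline g\,d\mu,\qquad f,g\in A^2_\omega .
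\]
Thus $T_\mu$ is the restriction of $J_\mu^*J_\mu$ to $A^2_\omega$, where $J_\mu:L^2(\nu)\to L^2(\mu)$, $J_\mu g=Pg$, is the operator with kernel $K$. The singular values of a bounded operator $S$ are $s_n(S)=\inf\{\|S-R\|:\operatorname{rank}R<n\}$, and we put $s_n(S)=\infty$ if $S$ is unbounded. The Schatten ideal $S_p$ consists of the operators with $\|S\|_p^p=\sum_n s_n(S)^p<\infty$. In particular $s_n(T_\mu)=s_n(J_\mu)^2$.

The problem of deciding when $T_\mu\in S_p$ was solved by Luecking \cite{Lue} for the standard weights on the unit disk $\D$. Lin and Rochberg \cite{LR} took it up for rapidly decreasing weights. For a class $\mathcal W$ of smooth radial weights $\omega=e^{-2\varphi}$ with $(\Delta\varphi)^{-1/2}$ comparable to a regular function $\tau$, Arroussi, Park and Pau \cite{APP} completed their work as follows (our $d\mu$ is their $\omega\,d\mu$).

\begin{otherth}
Let $\omega\in\mathcal W$, $0<p<\infty$, and let $\delta>0$ be small. Then $T_\mu\in S_p$ if and only if the function
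$\widehat\mu_\delta(z)=\tau(z)^{-2}\int_{|\zeta-z|<\delta\tau(z)}\omega^{-1}\,d\mu$
belongs to $L^p(\D,\tau^{-2}dA)$.
\end{otherth}

Results of this type are now known for radial doubling weights \cite{PR}, for doubling Fock spaces \cite{OP}, and for nonradial exponential weights \cite{WXL}. On general planar domains the widest results we know are those of El-Fallah, Mahzouli, Marrhich and Naqos \cite{EMMN} and of El-Fallah and El Ibbaoui \cite{EE}, who also estimate eigenvalues. They assume that the scale $\tau(z)=(\omega(z)K(z,z))^{-1/2}$ varies slowly and that $|K(z,w)|^2\asymp K(z,z)K(w,w)$ on disks of radius comparable to $\tau(z)$. For a general weight there is no such scale, and none of the pointwise kernel estimates used in these papers is available. Our first result is a kernel estimate that needs no hypothesis.

\begin{theorem}\label{TK}
For every weight $\omega$ on every domain $\Omega$, and for all $a\in\C$ and $r>0$,
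\[
\int_\Omega\int_\Omega\frac{r^2|z-w|^2}{(r^2+|z-a|^2)(r^2+|w-a|^2)}\,|K(z,w)|^2\,d\nu(z)\,d\nu(w)\le1 .
\]
The constant $1$ is best possible.
\end{theorem}

If $\Omega$ is bounded and the polynomials are dense, the Berger--Shaw theorem \cite{BS} bounds $\iint|z-w|^2|K|^2\,d\nu\,d\nu$ by the normalized area of the spectrum of multiplication by $z$. Theorem \ref{TK} is a version of that estimate which holds at every location and every scale.

Our criteria measure how the mass of $|K|^2$ is distributed over pairs of separated points. For a disk $D=\{|z-a|<r\}$ in $\C$, put $D^*=\{|z-a|>2r\}$ and
\[
\Gamma(D)=(D\times D^*)\cup(D^*\times D),\qquad
\Gamma(D,R)=\{(z,w)\in\Gamma(D):|z-w|<R\}.
\]
We say that $D$ \emph{cuts} the pairs in $\Gamma(D)$. For a finite family $\F$ of disks, $U(\F)$ is the set of pairs cut by no member of $\F$. To a measurable kernel $k$ on $\Omega\times\Omega$ we attach the measure
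\[
d\Pi_k(z,w)=|k(z,w)|^2\,d\mu(z)\,d\nu(w),
\]
the \emph{maximal function}
\[
M_k(z,w)=\sup\big\{\Pi_k\big(\Gamma(D,|z-w|)\big):D\text{ cuts }(z,w)\big\},\qquad z\ne w,
\]
and the \emph{cut numbers}
\[
c_n(k)=\inf_{\#\F<n}\ \sup_D\ \Pi_k\big(\Gamma(D)\cap U(\F)\big)^{1/2},\qquad n\ge1 .
\]
Finally, for a finite set $Z\subset\Omega$, let $K_Z$ be the reproducing kernel of the subspace of functions vanishing on $Z$, and put $e_n(\mu)=\inf_{\#Z<n}\int_\Omega K_Z(z,z)\,d\mu(z)$. The following is the main result.

\begin{theorem}\label{TT}
Let $\omega$ be any weight on any domain $\Omega\subset\C$, and let $\mu$ be a locally finite positive Borel measure on $\Omega$. With constants depending only on $p$, we have:
\begin{enumerate}
\item[(i)] for $1<p<\infty$,
\[
\|T_\mu\|_p^p\asymp\int_\Omega\int_\Omega M_K(z,w)^{p-1}\,|K(z,w)|^2\,d\mu(z)\,d\nu(w);
\]
\item[(ii)] for $1/2<p<\infty$, \ $\|T_\mu\|_p^p\asymp\sum_n c_n(K)^{2p}$;
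\item[(iii)] for $0<p<1$, \ $\|T_\mu\|_p^p\asymp\sum_n(e_n(\mu)/n)^p$.
\end{enumerate}
In each case $T_\mu\in S_p$ if and only if the right-hand side is finite.
\end{theorem}

At $p=1$, formula (i) becomes the identity $\tr T_\mu=\int K(z,z)\,d\mu$. For $\omega\in\mathcal W$, the mass cut by a disk of radius about $\delta\tau(z)$ near $z$ plays the role of the average $\widehat\mu_\delta(z)$. Part (iii) completes the range of exponents but is of a different nature. It does not use the geometry of the plane, and its proof is the volume sampling argument of Guruswami and Sinop \cite{GS}.

Parts (i) and (ii) come from estimates for individual singular values, which apply to Hankel operators as well. For $b\in L^2_{\rm loc}(\nu)$, let $C_b=bP-Pb$ be the operator on $L^2(\nu)$ with kernel $(b(z)-b(w))K(z,w)$. It encodes the pair of Hankel operators $H_b=(I-P)bP$ and $H_{\bar b}$. Schatten class Hankel operators are understood for standard and exponential weights; see \cite{AFP,LR,HP,WXL}.

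\begin{theorem}\label{TS}
Let $\omega$ be any weight. Suppose either that $S=J_\mu$ and $k=K$, or that $\mu=\nu$, $S=C_b$ and $k(z,w)=(b(z)-b(w))K(z,w)$. There is an absolute constant $C$ such that, for all $n\ge1$,
\begin{align}
c_n(k)&\le \frac Cn\sum_{j\le n}s_j(S),\label{low}\\
s_n(S)&\le \frac Cn\sum_{j\le n}c_j(k)+C\sum_{j>n}\frac{c_j(k)}j.\label{up}
\end{align}
Moreover, with constants depending only on $q$,
\[
\|S\|_q^q\asymp\sum_n c_n(k)^q\quad(1<q<\infty),\qquad
\|S\|_q^q\asymp\iint M_k^{q/2-1}\,d\Pi_k\quad(2<q<\infty).
\]
\end{theorem}

For example, if $0<\alpha<2$, then $s_n(T_\mu)=O(n^{-\alpha})$ if and only if $c_n(K)^2=O(n^{-\alpha})$. Unlike Theorem A, these criteria involve $|K|$ off the diagonal. We show that, for $p>1$, no estimate uniform in the weight can use only $\mu$ and the size of $K(z,z)$. We do not characterize boundedness or compactness: for the operator norm, Theorem \ref{TS} gives only $c_1(K)\lesssim\|T_\mu\|^{1/2}\lesssim\sum_jc_j(K)/j$.

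We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ when both $x\lesssim y$ and $y\lesssim x$. Unless another dependence is indicated, constants depend at most on the exponent $p$ or $q$.

Section 2 collects the properties of cut numbers and of the maximal function. Theorem \ref{TK} is proved in Section 3, and Theorems \ref{TT} and \ref{TS} in Section 4. Section 5 contains two examples.

\section{Preliminaries and basic properties}

In this section $k$ and $l$ are arbitrary measurable kernels, and analyticity plays no role. We extend $\mu$ and $\nu$ by zero to $\C$. Since $\nu$ is absolutely continuous, each set $\{|z-w|=R\}$, $R\ge0$, is null for $\mu\times\nu$. We fix an absolute constant $C_0$ such that every closed disk of radius $24\rho$ is covered by $C_0$ open disks of radius $\rho$.

An operator $S:L^2(\nu)\to L^2(\mu)$ \emph{has kernel} $k$ if $k$ is locally square integrable on $\Omega\times\Omega$ and $\langle Sg,h\rangle=\iint k(z,w)g(w)\overline{h(z)}\,d\mu\,d\nu$ for all bounded $g,h$ with compact support in $\Omega$. Its Hilbert--Schmidt norm is then the norm $\|k\|_2$ of $k$ in $L^2(\mu\times\nu)$.

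\subsection{Cut numbers}

The sequence $c_n(k)$ is nonincreasing, it is monotone in $|k|$, and
\begin{equation}\label{tri}
c_n(k+l)\le c_1(k)+c_n(l).
\end{equation}
Furthermore, if $\#\F\le m$, then
\begin{equation}\label{greedy}
c_{m+n}(k)\le n^{-1/2}\,\|k1_{U(\F)}\|_2 .
\end{equation}
Indeed, if $c_{m+n}(k)>\gamma$, we can add $n$ disks to $\F$ one at a time, each cutting new mass greater than $\gamma^2$. Hence $n\gamma^2<\Pi_k(U(\F))$.

The next lemma is a version for measures of the well-separated pair decomposition of Callahan and Kosaraju \cite{CK}.

\begin{lemma}\label{Lcov}
Let $\lambda$ be a finite absolutely continuous measure on $\C$, and let $n\ge1$. There is a family $\F$ of at most $(C_0+1)n$ disks such that
\[
\lambda\{w:(z,w)\in U(\F)\}\le\lambda(\C)/n\qquad\text{for every }z\in\C .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\lambda(\C)/n$. Having chosen disks $B_1,\dots,B_{j-1}$, consider the disks $B$ with $\lambda(B\setminus\bigcup_{i<j}B_i)>\varepsilon$. If there are none, stop. Otherwise the infimum $\rho_j$ of their radii is positive, and we choose one of them, $B_j$, with center $a_j$ and radius $r_j<2\rho_j$. The process stops after fewer than $n$ choices, and then $\lambda(\C\setminus\bigcup_jB_j)\le\varepsilon$. Let $\F$ consist of the $B_j$ and, for each $j$, of $C_0$ disks of radius $r_j/5$ covering $\{|z-a_j|\le2r_j\}$.

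Fix $z$ and put $W=\{w:(z,w)\in U(\F)\}$. If $z\in B_j^*$ for all $j$, then $W$ misses every $B_j$, so $\lambda(W)\le\varepsilon$. Otherwise let $j$ be the first index with $z\notin B_j^*$. Then $W$ misses $B_1,\dots,B_{j-1}$. Also $z$ lies in a disk $D\in\F$ of radius $r_j/5$, so $W\subset\C\setminus D^*$. This is a closed disk of radius $2r_j/5<\rho_j$. By the definition of $\rho_j$, again $\lambda(W)\le\varepsilon$.
\end{proof}

\begin{lemma}\label{Lrank}
If $L$ is a finite rank operator with kernel $l$, then $c_j(l)\lesssim\|L\|_1/j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Write $l(z,w)=\sum_is_iu_i(z)\overline{v_i(w)}$ with $s_i>0$ and orthonormal systems $\{u_i\}$, $\{v_i\}$. Then $|l(z,w)|^2\le u(z)v(w)$, where $u=\sum s_i|u_i|^2$ and $v=\sum s_i|v_i|^2$ both have integral $\|L\|_1$. Lemma \ref{Lcov}, with $d\lambda=v\,d\nu$, gives a family $\F$ for which $\|l1_{U(\F)}\|_2^2\le\|L\|_1^2/n$. By \eqref{greedy}, $c_{(C_0+2)n}(l)\le\|L\|_1/n$. The result follows by monotonicity, using $c_j(l)\le\|L\|_2\le\|L\|_1$ for $j<C_0+2$.
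\end{proof}

\begin{lemma}\label{Lpair}
If $c_1(k)$ and $c_1(l)$ are finite, then
\[
\iint|k\,l|\,d\mu\,d\nu\le8\sum_{j\ge1}c_j(k)\,c_j(l).
\]
\end{lemma}

\begin{proof}
Assume that the sum is finite. Put $\alpha_i=c_{2^i}(k)c_{2^i}(l)$ and fix $\varepsilon>0$. Take the union of two nearly optimal families and apply the Cauchy--Schwarz inequality. This gives families $\F_i$, with $\F_0=\emptyset$ and $\#\F_i<2^{i+1}$, such that
\[
\iint_{\Gamma(D)\cap U(\F_i)}|k\,l|\,d\mu\,d\nu\le\alpha_i+\varepsilon4^{-i}\qquad\text{for every }D.
\]
Let $U_i=U(\F_0\cup\dots\cup\F_i)$, so that $U_0=\C^2$. The set $U_i\setminus U_{i+1}$ is covered by fewer than $2^{i+2}$ sets of the form $\Gamma(D)\cap U_i$. Since $\alpha_i\to0$, the function $kl$ vanishes almost everywhere on $\Gamma(D)\cap\bigcap_iU_i$ for each $D$. Countably many sets $\Gamma(D)$ cover the complement of the diagonal, so $kl=0$ almost everywhere on $\bigcap_iU_i$. Therefore
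\[
\iint|k\,l|\,d\mu\,d\nu\le\sum_{i\ge0}2^{i+2}(\alpha_i+\varepsilon4^{-i})\le8\sum_jc_j(k)c_j(l)+8\varepsilon.\qedhere
\]
\end{proof}

If $E=\Gamma(D_1)\cup\dots\cup\Gamma(D_n)$, then $c_j(k1_E)=0$ for $j>n$. Taking $l=k1_E$ in the lemma, we obtain
\begin{equation}\label{union}
\Pi_k\big(\Gamma(D_1)\cup\dots\cup\Gamma(D_n)\big)\le8\sum_{j\le n}c_j(k)^2 .
\end{equation}

\subsection{The maximal function}

Each set $\Gamma(D)$ is open, and $R\mapsto\Pi_k(\Gamma(D,R))$ is nondecreasing and left continuous. Hence $M_k$ is lower semicontinuous off the diagonal.

\begin{proposition}\label{Pmax}
For $1<p<\infty$ and every kernel $k$,
\[
\iint M_k^{p-1}\,d\Pi_k\asymp\sum_jc_j(k)^{2p}.
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_k$, $M=M_k$ and $\beta_j=c_j(k)^2$. Let $E\subset\Gamma(D)$ have finite measure. The function $\Phi(R)=\Pi(E\cap\{|z-w|<R\})$ is continuous, and $M(z,w)\ge\Phi(|z-w|)$ on $E$. Thus
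\[
\iint_EM^{p-1}\,d\Pi\ge\int_0^{\Pi(E)}s^{p-1}\,ds=\frac{\Pi(E)^p}{p}.
\]
If $\beta_1=\infty$, this shows that $\iint M^{p-1}d\Pi=\infty$. Otherwise choose $D_1,D_2,\dots$ successively so that the disjoint sets $E_j=\Gamma(D_j)\setminus\bigcup_{i<j}\Gamma(D_i)$ satisfy $\Pi(E_j)\ge\beta_j/2$. Summing over $j$ gives $\sum\beta_j^p\lesssim\iint M^{p-1}d\Pi$.

Conversely, suppose that $\sum\beta_j^p<\infty$. The averages $\bar\beta_n=\frac1n\sum_{j\le n}\beta_j$ decrease to zero. Fix $t>0$, and call a set $\Gamma(D,R)$ \emph{heavy} if its measure exceeds $t$. By \eqref{union}, if there are $n$ disjoint heavy sets, then
\begin{equation}\label{heavy}
t<8\bar\beta_n .
\end{equation}
In particular there cannot be infinitely many. If $D$ has radius $r$, the pairs in $\Gamma(D,R)$ satisfy $r<|z-w|<R$. It follows that the parameters $R$ of heavy sets are bounded away from zero.

Select heavy sets $\Gamma(D_j,R_j)$, $j=1,\dots,n$, for as long as possible. Each is to be disjoint from the previous ones, with $R_j$ less than twice the infimum of the values available at that step. Let $a_j$ be the center of $D_j$, and cover $\{|z-a_j|\le4R_j\}$ by $C_0$ disks of radius $R_j/6$. We claim that these $C_0n$ disks cut every pair with $M(z,w)>t$.

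For such a pair, put $R=|z-w|$, and take a disk $D$ which cuts $(z,w)$ and for which $\Gamma(D,R)$ is heavy. Let $j$ be the first index such that $\Gamma(D,R)$ meets $\Gamma(D_j,R_j)$, say at $(z',w')$. Then $R_j<2R$. The radii of $D$ and $D_j$ are smaller than $|z'-w'|<R_j$. Hence both $z'$ and $w'$ are within $2R_j$ of $a_j$. One of them lies in $D$, so $D\subset\{|z-a_j|\le4R_j\}$. One of the points $z,w$ therefore lies in a covering disk $D'$ of radius $R_j/6$. Since $|z-w|>R_j/2$, the other lies in $D'^{\,*}$. This proves the claim.

By \eqref{union} and \eqref{heavy},
\[
\Pi\{M>t\}\le8C_0\sum_{j\le n}\beta_j\le8C_0\sum_{j:\,8\bar\beta_j>t}\beta_j .
\]
Integrating against $t^{p-2}\,dt$ and using Hardy's inequality, we get
\[
\iint M^{p-1}\,d\Pi\lesssim\sum_j\beta_j\bar\beta_j^{\,p-1}\le\sum_j\bar\beta_j^{\,p}\lesssim\sum_j\beta_j^p.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{TK}}

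We prove a vector-valued form of the theorem, which is needed in Section 4. Let $X$ be a finite disjoint union of copies of $\Omega$, and let $z_x\in\Omega$ be the point corresponding to $x\in X$. Let $\sigma$ be a locally finite measure on $X$, and let $\xi:X\to\C^m$ be a bounded Borel function. For $F=(F_1,\dots,F_m)\in H(\Omega)^m$ put
\[
\widehat F(x)=\sum_{i=1}^m\xi_i(x)F_i(z_x),\qquad\|F\|=\|\widehat F\|_{L^2(\sigma)},\qquad \mathcal A=\{F:\|F\|<\infty\}.
\]
Assume that $\sup_L|F|\le C_L\|F\|$ for all $F\in\mathcal A$ and all compact sets $L\subset\Omega$. Then $\widehat{\mathcal A}=\{\widehat F:F\in\mathcal A\}$ is a closed subspace of $L^2(\sigma)$ with a reproducing kernel $\mathcal K(x,y)$. Write
\[
\kappa(z,w)^2=\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}=1-\frac{|1+z\bar w|^2}{(1+|z|^2)(1+|w|^2)} .
\]

\begin{proposition}\label{Pvec}
In this situation, for all $a\in\C$ and $r>0$,
\[
\iint\kappa\Big(\frac{z_x-a}r,\frac{z_y-a}r\Big)^2|\mathcal K(x,y)|^2\,d\sigma(x)\,d\sigma(y)\le m .
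\]
\end{proposition}

By an affine change of variable we may take $a=0$ and $r=1$.

\subsection{Spaces of finite dimension}

\begin{lemma}\label{Lfin}
Let $V\subset L^2(\sigma)$ be a finite dimensional subspace, and let $\mathcal K_V$ be the kernel of the orthogonal projection onto $V$. If $\dim(V+zV)\le\dim V+m$, then
\[
\iint\kappa(z_x,z_y)^2|\mathcal K_V(x,y)|^2\,d\sigma(x)\,d\sigma(y)\le m .
\]
\end{lemma}

\begin{proof}
Define $B:V\oplus V\to L^2(\sigma)$ by
\[
B(f,g)=\frac{f+zg}{\sqrt{1+|z|^2}} .
\]
By the Cauchy--Schwarz inequality, $B$ is a contraction. The operator $Q=BB^*$ therefore satisfies $0\le Q\le I$. It has rank at most $\dim V+m$, and its kernel is
\[
\frac{1+z_x\bar z_y}{\sqrt{(1+|z_x|^2)(1+|z_y|^2)}}\,\mathcal K_V(x,y).
\]
Consequently $\tr Q=\dim V=\iint|\mathcal K_V|^2$ and $\tr Q^2=\iint(1-\kappa^2)|\mathcal K_V|^2$. Each nonzero eigenvalue $\lambda$ of $Q$ satisfies $\lambda-\lambda^2\le1-\lambda$. Hence
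\[
\iint\kappa^2|\mathcal K_V|^2=\tr(Q-Q^2)\le\operatorname{rank}Q-\tr Q\le m.\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{Pvec}]
Point evaluations are locally bounded, so there is a positive continuous function $\eta$ on $\Omega$ with $\int|F|^2\eta\,dA\le\|F\|^2$ for all $F\in\mathcal A$. Add $m$ further copies of $\Omega$ to $X$. Give each the measure $\varepsilon\eta\,dA$, and let $\xi$ be the $i$-th coordinate vector on the $i$-th copy. This leaves the set $\mathcal A$ unchanged and multiplies norms by factors between $1$ and $\sqrt{1+\varepsilon}$. Thus, on the original copies, the new kernels converge pointwise to $\mathcal K$ as $\varepsilon\to0$. By Fatou's lemma we may assume that the extra copies are present. The mean value inequality then bounds $|F|$ on compact subsets of any open set $O\subset\Omega$ by the $L^2(\sigma)$ norm of $\widehat F$ over $O$, for every $F\in H(O)^m$.

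Exhaust $\Omega$ by compact sets $L_n\subset\operatorname{int}L_{n+1}$ with nonempty interior, and let $1_n$ be the indicator function of $\{x:z_x\in L_n\}$. Let $F^1,F^2,\dots$ be dense in $\mathcal A$. By Runge's theorem there are a polynomial $q_n$ without zeros on $L_n$ and an integer $N_n$ such that the space
\[
\mathcal R_n=\{\mathbf p/q_n:\mathbf p\in\C[z]^m,\ \deg\mathbf p<N_n\}
\]
contains, for each $i\le n$, a function $F^{i,n}$ with
\[
\sup_{L_n}|F^i-F^{i,n}|+\|1_n(\widehat F^i-\widehat F^{i,n})\|_{L^2(\sigma)}\le1/n .
\]
The space $V_n=\{1_n\widehat F:F\in\mathcal R_n\}$ satisfies the hypothesis of Lemma \ref{Lfin}. By Fatou's lemma, it remains to show that its kernel $\mathcal K_n$ converges pointwise to $\mathcal K$.

Fix $y\in X$. For large $n$ write $\mathcal K_n(\cdot,y)=1_n\widehat G_n$ with $G_n\in\mathcal R_n$. The norm of $1_n\widehat G_n$ is that of the functional $1_n\widehat F\mapsto\widehat F(y)$ on $V_n$, which is bounded in $n$. By Montel's theorem, any subsequence of $\{G_n\}$ has a further subsequence that converges locally uniformly in $\Omega$ to some $G$. Then $G\in\mathcal A$ by Fatou's lemma, and $1_n\widehat G_n\to\widehat G$ weakly in $L^2(\sigma)$ along that subsequence. Since $1_n\widehat F^{i,n}\to\widehat F^i$ in norm,
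\[
\langle\widehat F^i,\widehat G\rangle=\lim\,\langle1_n\widehat F^{i,n},1_n\widehat G_n\rangle=\lim\widehat F^{i,n}(y)=\widehat F^i(y)
\]
for every $i$. Therefore $\widehat G=\mathcal K(\cdot,y)$, as required.
\end{proof}

Theorem \ref{TK} is the case $X=\Omega$, $\sigma=\nu$, $m=1$, $\xi=1$. To see that the constant is sharp, take $\Omega=\C$ and $\omega=(1+|z|^2)^{-N-1}$. Then $K(z,w)=N(1+z\bar w)^{N-1}$. Under normalized spherical measure $\kappa(z,\cdot)^2$ is uniformly distributed on $[0,1]$. So for $a=0$ and $r=1$ the integral equals
\[
N^2\int_0^1u(1-u)^{N-1}\,du=\frac N{N+1}.
\]

\begin{rk}\rm
Consider $N$ random points in $\C$ with density proportional to $\prod_{i<j}|z_i-z_j|^2\prod_i\omega(z_i)$. The variance of $\sum u(z_i)$ is $\frac12\iint|u(z)-u(w)|^2|\mathcal K_V|^2\,d\nu\,d\nu$, where $V$ is the space of polynomials of degree less than $N$. By Lemma \ref{Lfin}, this is at most $1/2$ whenever $|u(z)-u(w)|\le\kappa(\frac{z-a}r,\frac{w-a}r)$, for all $\omega$, $N$, $a$ and $r$. On the real line, Breuer and Duits \cite{BD} obtained variance bounds independent of the scale under local regularity assumptions.
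\end{rk}

For a disk $D=\{|z-a|<r\}$, let $\chi_D$ be the function equal to $1$ on $D$, to $0$ on $D^*$, and to $2-|z-a|/r$ in between. We use the same symbol for multiplication by it. If $a=0$ and $r=1$, then
\[
\kappa(z,w)\ge\kappa(|z|,|w|)=\sin\big|\arctan|z|-\arctan|w|\big| .
\]
The last expression does not increase when $|z|$ and $|w|$ are moved to the nearest points $s,t$ of $[1,2]$, and $\kappa(s,t)\ge|s-t|/5$. Hence $|\chi_D(z)-\chi_D(w)|\le5\kappa(z,w)$. By Proposition \ref{Pvec}, the orthogonal projection $\mathcal P$ onto $\widehat{\mathcal A}$ satisfies
\begin{equation}\label{comm}
\|[\chi_D,\mathcal P]\|_2\le5\sqrt m\qquad\text{for every disk }D,
\end{equation}
where $[\chi,T]=\chi T-T\chi$.

\section{Membership in Schatten classes}

\subsection{Spectral truncations}

The graph of $J_\mu$ is itself a space of the kind considered in Section 3. This lets us transfer \eqref{comm} to functions of the operator, with a bound that does not involve its norm.

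Fix a smooth function $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
h_0(x)=\psi(x),\qquad h_1(x)=\frac{1-\psi(2x)}{1+x},\qquad S_{i,t}=S\,h_i(S^*S/t^2)\quad(t>0).
\]

\begin{proposition}\label{Ptrunc}
Let $S$ be $J_\mu$ or $C_b$, and suppose that $S$ is bounded. Then
\begin{equation}\label{loc}
\|[\chi_D,S_{i,t}]\|_2\le Ct
\end{equation}
for $i=0,1$, all $t>0$ and all disks $D$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
Let $S:L^2(\nu)\to L^2(\mu)$ be any bounded operator with $S=SP$. Let $\mathcal P_t$ be the orthogonal projection of $L^2(\nu)\oplus L^2(\mu)$ onto the graph $\{(f,Sf/t):f\in A^2_\omega\}$. The second row of its matrix consists of the contractions
\[
Y_1=t^{-1}S(I+S^*S/t^2)^{-1},\qquad Y_2=SS^*(t^2+SS^*)^{-1}.
\]
The function $(1+x)h_i(x)$ is smooth, and constant for large $x$. So there is $g_i\in C_c^\infty(\mathbb R)$ with $g_i(x/(1+x))=(1+x)h_i(x)$ for $x\ge0$, and then
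\[
S_{i,t}=t\,g_i(Y_2)\,Y_1 .
\]
Duhamel's formula gives $\|[\chi_D,e^{isY_2}]\|_2\le|s|\,\|[\chi_D,Y_2]\|_2$. By Fourier inversion, $\|[\chi_D,g_i(Y_2)]\|_2\lesssim\|[\chi_D,Y_2]\|_2$. The product rule now yields
\begin{equation}\label{graph}
\|[\chi_D,S_{i,t}]\|_2\lesssim t\,\|[\chi_D,\mathcal P_t]\|_2 .
\end{equation}

\emph{The operator $J_\mu$.} Let $X$ consist of two copies of $\Omega$, carrying $\nu$ and $\mu$. Take $m=1$, with $\xi=1$ on the first copy and $\xi=1/t$ on the second. Then $\widehat{\mathcal A}$ is the graph of $J_\mu/t$, and \eqref{loc} follows from \eqref{comm} and \eqref{graph}.

\emph{The operator $C_b$ for bounded $b$.} Let both copies carry $\nu$. Take $m=2$, with $\xi=(1,0)$ on the first copy and $\xi=(b/t,1)$ on the second. The hypothesis of Section 3 follows from \eqref{weight}, and
\[
\widehat{\mathcal A}=\{(f,bf/t+g):f,g\in A^2_\omega\}.
\]
This is the orthogonal sum of the graph of $H_b/t$ and $\{0\}\oplus A^2_\omega$. Thus $\mathcal P_t=\mathcal P-(0\oplus P)$. Applying \eqref{comm} to $\mathcal P$ and to $P$, we obtain \eqref{loc} for $H_b$, and likewise for $H_{\bar b}$. Now $C_b=H_b-H_{\bar b}^*$, where the first term maps $A^2_\omega$ into its orthogonal complement and the second maps the complement into $A^2_\omega$. Hence
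\[
(C_b)_{i,t}=(H_b)_{i,t}-\big((H_{\bar b})_{i,t}\big)^*,
\]
which gives \eqref{loc} for $C_b$.

\emph{The operator $C_b$ in general.} Put $b_N=b1_{\{|b|\le N\}}$. If $g$ is bounded with compact support, then $C_bg=bPg-P(bg)$, so $bPg\in L^2(\nu)$. By dominated convergence $C_{b_N}g\to C_bg$, and the same holds for the adjoints, since $C_b^*=-C_{\bar b}$. The bounded self-adjoint operators
\[
\begin{pmatrix}0&C_{b_N}^*\\ C_{b_N}&0\end{pmatrix}
\]
therefore converge on a dense subspace to the corresponding operator for $b$. This implies strong resolvent convergence, and hence strong convergence of any bounded continuous function of them \cite[Theorems VIII.25(a) and VIII.20(b)]{RS}. The function $x\,h_i(x^2/t^2)$ gives $(C_{b_N})_{i,t}\to(C_b)_{i,t}$ strongly. The Hilbert--Schmidt norm is lower semicontinuous under strong limits, so \eqref{loc} persists.
\end{proof}

We have $|\chi_D(z)-\chi_D(w)|=1$ on $\Gamma(D)$. Thus \eqref{loc} shows that, whenever $S_{i,t}$ has a kernel, the first cut number of that kernel is at most $Ct$.

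\subsection{Proof of Theorem \ref{TS}}

Write $s_j=s_j(S)$ and $c_j=c_j(k)$.

We begin with \eqref{low}, and may assume that $S$ is bounded. Let $t>s_n$. The spectrum of $(S^*S)^{1/2}$ above $t$ consists of fewer than $n$ eigenvalues, which are among $s_1,\dots,s_n$. Hence $L=S-S_{0,t}$ has finite rank and $\|L\|_1\le\sum_{j\le n}s_j$. If $l$ is its kernel, then $S_{0,t}$ has kernel $k-l$. By \eqref{tri}, Proposition \ref{Ptrunc} and Lemma \ref{Lrank},
\[
c_n\le c_1(k-l)+c_n(l)\lesssim t+\frac1n\sum_{j\le n}s_j .
\]
Letting $t$ decrease to $s_n$ proves \eqref{low}.

To prove \eqref{up}, we may assume that $\sum c_j/j<\infty$. We first check that $S$ is compact. Lemmas \ref{Lrank} and \ref{Lpair}, applied to a kernel of rank one, give
\[
\iint|k(z,w)g(w)h(z)|\,d\mu\,d\nu\lesssim\|g\|_{L^2(\nu)}\|h\|_{L^2(\mu)}\sum_j\frac{c_j}j .
\]
So $S$ is bounded, and $\tr(L^*S)=\iint k\,\bar l\,d\mu\,d\nu$ for every finite rank operator $L$ with kernel $l$. If $L$ is a partial isometry of rank $n$, then $c_j(l)\lesssim\min(\sqrt{n/j},\,n/j)$ by \eqref{greedy} and Lemma \ref{Lrank}. When $s_n>0$, the supremum of $|\tr(L^*S)|$ over such $L$ is at least $ns_n$. Lemma \ref{Lpair} therefore gives
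\begin{equation}\label{crude}
s_n\lesssim\sum_jc_j\min\Big(\frac1{\sqrt{nj}},\frac1j\Big).
\end{equation}
The right-hand side tends to zero by dominated convergence, so $S$ is compact.

We now use a better test operator. Suppose that $t=s_n>0$, and put
\[
L=t^{-1}S_{1,t},\qquad x_j=s_j^2/t^2,\qquad N=\sum_jx_jh_1(x_j).
\]
Since $h_1$ vanishes on $[0,1/2]$, the operator $L$ has finite rank, and
\[
\|L\|_1=\sum_j\sqrt{x_j}\,h_1(x_j)\le\sqrt2\,N,\qquad\tr(L^*S)=tN .
\]
Since $xh_1(x)\ge1/2$ for $x\ge1$, we have $N\ge n/2$. By Proposition \ref{Ptrunc} and Lemma \ref{Lrank}, the kernel $l$ of $L$ satisfies $c_j(l)\lesssim\min(1,N/j)$. Lemma \ref{Lpair} gives $tN\lesssim\sum_jc_j\min(1,N/j)$. Thus
\[
s_n\lesssim\sum_j\frac{c_j}{\max(N,j)}\le2\sum_j\frac{c_j}{\max(n,j)},
\]
which is \eqref{up}.

By Hardy's inequality and its dual, the operators on the right of \eqref{low} and \eqref{up} are bounded on $\ell^q$ for $1<q<\infty$. Hence $\sum s_n^q\asymp\sum c_n^q$. The integral formula for $q>2$ follows from Proposition \ref{Pmax} with $p=q/2$. \qed

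\begin{rk}\rm
The estimate \eqref{crude} holds for any kernel, and its right-hand side defines a bounded operator on $\ell^q$ when $2<q<\infty$. For these $q$, it follows that every kernel dominated by $|k|$ defines an operator with $S_q$ norm at most $C_q\|S\|_q$. In particular, replacing $K$ by $|K|$ does not change whether $J_\mu\in S_q$.
\end{rk}

\subsection{Proof of Theorem \ref{TT}}

Since $\|T_\mu\|_p^p=\|J_\mu\|_{2p}^{2p}$, parts (i) and (ii) follow from Theorem \ref{TS} with $q=2p$.

For (iii), note that $e_1(\mu)=\tr T_\mu$, so we may assume that $T_\mu$ is of trace class. Put $\lambda_j=s_j(T_\mu)$ and $e_n=e_n(\mu)$. We claim that
\begin{equation}\label{vol}
\sum_{j\ge n}\lambda_j\le e_n,\qquad e_{2n-1}\le2\sum_{j\ge n}\lambda_j .
\end{equation}
If $\#Z<n$, then $\int K_Z(z,z)\,d\mu$ is the trace of the compression of $T_\mu$ to a subspace of codimension less than $n$. The first inequality thus follows from the min-max principle.

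For the second we follow \cite{GS}. Let $\Sigma_N$ be the $N$-th elementary symmetric function of $\{\lambda_j\}$, and let $G(z_1,\dots,z_N)=\det[K(z_i,z_j)]$. Expanding $K$ in eigenfunctions of $T_\mu$ gives $\int G\,d\mu^N=N!\,\Sigma_N$. Also, for $Z=\{z_1,\dots,z_N\}$,
\[
G(z_1,\dots,z_N,z)=G(z_1,\dots,z_N)\,K_Z(z,z),
\]
because $K_Z(z,z)$ is the squared distance from $K(\cdot,z)$ to the span of the $K(\cdot,z_i)$. Averaging over $Z$ with density $G$, we find that
\[
e_{N+1}\le(N+1)\,\Sigma_{N+1}/\Sigma_N\qquad\text{if }\Sigma_N>0 .
\]
Take $N=2n-2$. Each monomial in $\Sigma_{N+1}$ contains at least $n$ indices $j\ge n$, so $n\Sigma_{N+1}\le\Sigma_N\sum_{j\ge n}\lambda_j$. This proves \eqref{vol} when $\Sigma_{2n-2}>0$. If $\Sigma_{2n-2}=0$, take $N=\operatorname{rank}T_\mu$ instead to get $e_{2n-1}=0$.

By \eqref{vol} we have $\lambda_{2n-1}\le e_n/n$, and so $\sum\lambda_n^p\lesssim\sum(e_n/n)^p$. In the other direction, since $0<p<1$,
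\[
\sum_n\Big(\frac{e_n}n\Big)^p\lesssim\sum_{i\ge0}2^{i(1-p)}\sum_{j\ge i}\big(2^j\lambda_{2^j}\big)^p\lesssim\sum_{j\ge0}2^j\lambda_{2^j}^p\lesssim\sum_n\lambda_n^p .
\]
This completes the proof. \qed

\section{Examples}

\subsection{The exponent $1/2$}

The range in Theorem \ref{TT}(ii) cannot be enlarged to smaller $p$. Take $\Omega=\D$, $\omega=1$, and let $\mu$ be $dA$ restricted to $\{|z|<1/2\}$. The eigenvalues of $T_\mu$ are $4^{-n}$, so $T_\mu$ belongs to every $S_p$. For $0<\delta<1/4$, let
\[
W_\delta=\{(z,w):|z|<1/2,\ \delta\le|z-w|\le2\delta\}.
\]
Since $|K|\asymp1$ there, $\Pi_K(W_\delta)\asymp\delta^2$. A disk that cuts a pair in $W_\delta$ has radius less than $2\delta$, and so it cuts a part of $W_\delta$ of mass $O(\delta^4)$. If $\delta=\gamma/\sqrt n$ with a small absolute constant $\gamma$, any $n$ disks therefore leave half of $W_\delta$ uncut. But $W_\delta$ is covered by $O(\delta^{-2})$ sets $\Gamma(D)$. Hence $c_n(K)^2\gtrsim\delta^4\asymp n^{-2}$, and $\sum c_n(K)^{2p}$ diverges for $p\le1/2$.

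\subsection{The diagonal of the kernel is not enough}

\begin{proposition}
Let $p>1$ and $\Lambda>0$. There are smooth positive weights $\omega_\pm$ on $\C$, with kernels $K_\pm$, and a nonzero measure $\mu$ such that
\[
\frac1{30}\le\frac{K_-(z,z)}{K_+(z,z)}\le30\quad(z\in\C),\qquad
\|T_\mu\|_{S_p(A^2_{\omega_-})}>\Lambda\,\|T_\mu\|_{S_p(A^2_{\omega_+})}.
\]
\end{proposition}

\begin{proof}
Let $\nu_\pm$ give mass $1/N$ to the origin and to each root of $z^N=\pm1$, and let $V$ be the space of polynomials of degree at most $N$. The functions $z,\dots,z^N$ and $\sqrt N(z^N\mp1)$ form an orthonormal basis of $V$ in $L^2(\nu_\pm)$. The corresponding kernels satisfy
\[
K_\pm(z,z)=\sum_{j=1}^N|z|^{2j}+N|z^N\mp1|^2 .
\]
If $|z^N-1|\ge1/2$, then $|z^N+1|\le5|z^N-1|$. If $|z^N-1|<1/2$, then the sum over $j$ is at least $N/4$ and $|z^N+1|\le5/2$. In both cases $K_-(z,z)\le26K_+(z,z)$. The reverse inequality follows by a rotation.

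Take $\mu=\nu_+$. For the norm of $L^2(\nu_+)$, the operator $T_\mu$ is the identity on $V$, and $\|T_\mu\|_p=(N+1)^{1/p}$. For the norm of $L^2(\nu_-)$, testing on $\sqrt N(z^N+1)$ gives $\|T_\mu\|_p\ge4N$. Fix $N$ with $4N>\Lambda(N+1)^{1/p}$.

Finally, let $\omega_\pm$ be a mollification of $\nu_\pm$ at scale $\varepsilon$, plus $\varepsilon(1+|z|^2)^{-N-2}$. Then $A^2_{\omega_\pm}=V$, and its norm converges to that of $L^2(\nu_\pm)$ as $\varepsilon\to0$. Since $V$ has finite dimension, both conclusions hold for small $\varepsilon$.
\end{proof}

\end{document}
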